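# Resummed AdS₃ Orbifolds and Finite $N$ Chiral Primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Li proposed that the chiral primary partition function $Z_N(y,\bar y)$ of $\mathrm{Sym}^N(\mathcal M_4)$ is a sum over $(\mathrm{AdS}_3\times S^3)/\mathbb Z_k\times\mathcal M_4$ orbifolds, with no contribution from the natural boundary of the grand-canonical partition function. We determine what this sum is at finite values of the fugacities. For K3 it converges when $\log^2|y|+\log^2|\bar y|>4\pi^2$, and this bound is sharp for positive fugacities. We then prove a formula valid for every $N$ and almost all complex fugacities: $Z_N$ is the Mittag-Leffler sum of the orbifold series plus a finite, explicit sum of Kloosterman–Bessel terms. These terms come from the natural boundary and switch on across a new family of Stokes walls. They vanish for positive fugacities, but not in general. For $\mathbb T^4$ the same result holds at each level of a fermion grading. At $y=\bar y$ the $\mathbb T^4$ series diverges for every $0<|y|<1$, and we sum it exactly without any grading.

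## 1 Introduction and summary

The chiral primaries of $\mathrm{Sym}^N(\mathcal M_4)$, with $\mathcal M_4=\mathrm{K3}$ or $\mathbb T^4$, are counted by a polynomial $Z_N(y,\bar y)$. The Kaluza–Klein spectrum of $\mathrm{AdS}_3\times S^3\times\mathcal M_4$ is infinite, so a bulk computation must cancel almost all of it. Lee and Li [1] proposed that this happens through the sum

$$
Z_N(y,\bar y)=\sum_{\mu\in\mathcal S_{y,\bar y}}\ \sum_{k\ge1}\widehat Z_k^{\mu}(y,\bar y). \tag{1.1}
$$

Here $\widehat Z^\mu_k$ is the one-loop partition function of a $\mathbb Z_k$ orbifold, and $\mu$ labels its spectral flow. The terms are the residues of the grand-canonical partition function at the poles inside its wall of essential singularities. The derivation in [1] follows leading powers of the fugacities and concludes that the wall does not contribute. The checks there compare series coefficients.

A path integral, however, is evaluated at numerical values of the chemical potentials. There (1.1) faces a difficulty: the poles approach the wall as $k\to\infty$, and near the wall the partition function has Cardy growth. For K3 at $y=\bar y=e^{-\pi\beta}$, the negative modes suppress $\widehat Z_k$ by $e^{-\pi\beta k}$, while the Cardy growth enhances it by $e^{2\pi k/\beta}$.

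Where does the sum over orbifolds converge? Where it diverges, can it be summed, and is the result still $Z_N$?

### 1.1 Summary of results

Let $\mathcal O_N$ be the Mittag-Leffler sum of the series in (1.1), defined in (2.5). Our main result, Theorem 1, is the identity

$$
Z_N=\mathcal O_N+\mathcal B_N \tag{1.2}
$$

for K3, at every $N$ and almost all complex fugacities. The term $\mathcal B_N$ is a finite sum of Kloosterman sums times Bessel functions. Explicit polynomial inequalities in the chemical potentials decide which terms occur. We also prove the following.

- **Convergence.** The series (1.1) converges to $Z_N$ when $\log^2|y|+\log^2|\bar y|>4\pi^2$. For positive fugacities inside this disc its terms grow exponentially. At $y=\bar y>0$ it thus diverges for $e^{-\sqrt2\pi}<y<1$, where $e^{-\sqrt2\pi}\approx0.012$.
- **Positive fugacities.** Here $\mathcal B_N=0$, so the resummed orbifolds give $Z_N$ exactly, even where the series diverges.
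- **The wall contributes.** At $y=\bar y=ie^{-\pi\beta}$ with $7/36<\beta^2<7/4$, the sum $\mathcal B_N$ consists of one strictly positive term.
- **The torus.** For $\mathbb T^4$, (1.2) holds at each level of a grading of the fermions. At $y=\bar y$ it holds with no grading, although the series diverges for all $0<|y|<1$.

When $y\ne\bar y$, these statements assume the mild non-resonance condition (2.3). None of them contradicts the coefficient-by-coefficient identities of [1].

In the NS sector the terms of $\mathcal B_N$ have the classical weight $(y\bar y)^N$ and an action of order $\sqrt N$. These are the charges and the entropy scale of the chiral primary black hole. We therefore interpret the terms as small black holes, but we do not derive them from supergravity.

### 1.2 Relation to work in the literature

*Sums over orbifolds.* Grand-canonical residues were related to AdS₃ saddles in [4, 5] and developed into (1.1) in [1], which is the closest earlier work. Lee and Li [2] have since extended the proposal to the polar coefficients of the elliptic genus. That extension is microcanonical, with finitely many orbifolds for each charge.

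*Resummation.* Lee [3] relates the growth of D-brane instanton sums to gravitational saddles by resumming the large $N$ transseries, and argues that this is obstructed above the black hole threshold. We share the idea that resumming one family of saddles can expose another. We work at fixed $N$ and obtain an exact identity. The summation method and the contour rotations are classical [14, 15].

*Exact formulas.* Coefficients of modular forms are given by sums over poles [6, 7] or by sums over cusps [8]. Sums over cusps underlie the Farey tail [10] and the counting of small black holes [11]. They give exact formulas for Hodge polynomials of Hilbert schemes at roots of unity [9]. At fixed complex fugacities our functions are not modular forms, and their poles run into every cusp, so poles and cusps must be treated together. Our rule that each term is read in a chamber fixed by its own exponent resembles the attractor contour of [12, 13].

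### 1.3 Outline of the paper

Section 2 reviews the grand-canonical partition function. Section 3 resums the poles near one cusp. Section 4 states and derives the exact formula, and Section 5 treats $\mathbb T^4$. We end with open questions.

## 2 Review: the grand-canonical partition function

### 2.1 Poles and orbifolds

We work in the Ramond sector. The NS formulas follow on multiplying every term by $(y\bar y)^N$. Write $e(x)=e^{2\pi ix}$ and $p=e(\tau)$, and define

$$
\mathcal Z^{(\chi)}(p)=\sum_N Z_Np^N=\prod_{n\ge1}\frac{(1-p^n)^{4-\chi}}{\prod_{\pm,\pm}(1-p^ny^{\pm1}\bar y^{\pm1})}. \tag{2.1}
$$

For $\chi=24$ this is the grand-canonical partition function of K3 [16, 1]. The case $\chi=12$ will be needed for $\mathbb T^4$. We treat both, and set $\chi_0=\chi/24$ and $\nu=N-\chi_0$.

Choose $z_1,z_2$ with $e(z_1)=(y\bar y)^{\pm1}$, $e(z_2)=(y/\bar y)^{\pm1}$ and $\beta_j=\operatorname{Im}z_j\ge0$. We assume throughout that

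$$
\beta^2:=\sum_j\beta_j^2=\frac{\log^2|y|+\log^2|\bar y|}{2\pi^2}>0. \tag{2.2}
$$

If $y=\bar y$, we omit $z_2$ and set $J=1$. Otherwise we set $J=2$ and assume that, for some $C$,

$$
|k_1z_1+k_2z_2+n|\ge(1+|k_1|+|k_2|)^{-C} \tag{2.3}
$$

for all integers $k_1,k_2,n$ with $(k_1,k_2)\ne(0,0)$. This holds for almost all fugacities. For positive fugacities it holds whenever $\log y/\log\bar y$ is irrational and not a Liouville number. Some such condition is needed, because individual terms of (1.1) are infinite when two poles collide.

With $\zeta=e(z)$, let

$$
A(\tau,z)=\frac1{\zeta^{-1/2}-\zeta^{1/2}}\prod_{n\ge1}\frac{(1-p^n)^2}{(1-\zeta p^n)(1-\zeta^{-1}p^n)}.
$$

Then $Z_N$ is the integral of

$$
f(\tau)=\kappa\,e(-\nu\tau)\,\eta(\tau)^{-\chi}\prod_{j=1}^JA(\tau,z_j),\qquad \kappa=\prod_{j=1}^J\big(e(-\tfrac{z_j}2)-e(\tfrac{z_j}2)\big), \tag{2.4}
$$

over one period of a horizontal line above all poles.

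Each $j$ with $\beta_j>0$ gives a tower of simple poles at $\tau=(z_j+m)/k$, with $k\ge1$ and $m$ modulo $k$. These towers are the elements of $\mathcal S_{y,\bar y}$, and

$$
\widehat Z_k^{(j)}=-2\pi i\sum_{m\bmod k}\operatorname*{Res}_{\tau=(z_j+m)/k}f .
$$

We write $t=1/\operatorname{Im}\tau$, so that these poles have $t=k/\beta_j$. The Mittag-Leffler sum [14] is

$$
\mathcal O_N=\lim_{\delta\to0^+}\ \sum_{j:\,\beta_j>0}\ \sum_{k\ge1}g(\delta k/\beta_j)\,\widehat Z_k^{(j)},\qquad g(x)=\frac1{\Gamma(1+x)}. \tag{2.5}
$$

It agrees with the ordinary sum when that converges absolutely. We use only that $g$ is entire, that $g(0)=1$, and that $g$ decays faster than any exponential in each closed sector inside $|\arg x|<\pi/2$. Any regulator with these properties gives the same results.

### 2.2 Modular properties

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\mathbb Z)$ with $c\ge1$, put $\tau'=\gamma\tau$ and $T=\operatorname{Im}\tau'$. Near the cusp $-d/c$ we use the coordinate

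$$
\sigma=\tau'-\frac ac=-\frac1{c(c\tau+d)}=Re^{i\theta}.
$$

It satisfies

$$
t=\frac{c^2R}{\sin\theta},\qquad T=\frac{t\sin^2\theta}{c^2},\qquad |c\tau+d|^2=\frac1{tT}. \tag{2.6}
$$

We say that $\gamma$ *reduces* $\tau$ if a translate of $\tau'$ lies in the standard fundamental domain. Then $T\ge\sqrt3/2$. The regions $T>1$ of different cusps are disjoint, and in each of them the corresponding $\gamma$ reduces $\tau$.

The function $A$ is a constant times $\eta^3/\vartheta_1$. Hence $A(\tau,z+1)=-A(\tau,z)$, $A(\tau,z+\tau)=-e(z+\tau/2)A(\tau,z)$, and

$$
A(\tau,z)=(c\tau+d)^{-1}e(-\tfrac12c^2z^2\sigma)\,A(\tau',-cz\sigma). \tag{2.7}
$$

We also have $\eta(\tau')^\chi=\epsilon_\gamma(c\tau+d)^{\chi/2}\eta(\tau)^\chi$. The multiplier $\epsilon_\gamma$ is $1$ for $\chi=24$ and a sign for $\chi=12$.

We need the classical partial fraction expansion

$$
A(\tau,z)=\zeta^{1/2}\sum_{n\in\mathbb Z}\frac{(-1)^np^{n(n+1)/2}}{1-\zeta p^n}.
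$$

Suppose that $\alpha=\operatorname{Im}z/\operatorname{Im}\tau$ is not an integer. Expand each denominator as a geometric series, let $r$ be the power of $\zeta$, and combine the two terms with $|n+r|=s$. This gives

$$
A(\tau,z)=\sum_{r\in\mathbb Z+\frac12}\ \sum_{\substack{s\in\mathbb Z+\frac12\\ s>|r-\alpha|}}(-1)^{s-r}\,e\big(\tfrac12(s^2-r^2)\tau+rz\big). \tag{2.8}
$$

Finally, for an integer $\lambda\ge1$ define

$$
P(\sigma)=(-c\sigma)^{-\lambda-1}e\Big(\frac{\nu}{c^2\sigma}\Big),\qquad
\mathcal I_\lambda(E)=\frac{2\pi}c\sum_{l\ge0}\frac{(2\pi\nu/c)^l(2\pi E/c)^{l+\lambda}}{l!\,(l+\lambda)!}.
$$

Thus $\mathcal I_\lambda(E)=\frac{2\pi}c(E/\nu)^{\lambda/2}I_\lambda(4\pi\sqrt{\nu E}/c)$. Taking the residue at $\sigma=0$ gives

$$
\oint P(\sigma)\,e(-E\sigma)\,d\sigma=i^{\lambda-1}\mathcal I_\lambda(E) \tag{2.9}
$$

for a counterclockwise loop. The Kloosterman sums are

$$
K(\nu,n;c)=\sum_{d\bmod c,\ (c,d)=1}\epsilon_\gamma\,e\Big(\frac{\nu d+na}c\Big).
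$$

## 3 Resummation near a cusp

In the $\sigma$-plane the poles lie on rays from the origin, and between the rays the integrand is a sum of exponentials. For $E\neq0$,

$$
|e(-E\sigma)|=\exp\big(2\pi|E|R\cos(\theta-\theta_E)\big),\qquad e^{i\theta_E}=i\bar E/|E|.
$$

We call $\theta_E$ the *direction of steepest growth*. We now show that the resummed residues miss exactly those exponentials whose direction of steepest growth lies in their own sector.

Let $W=\{R\ge R_0,\ \psi_-\le\theta\le\psi_+\}$, where $0<\psi_-<\psi_+<\pi$. Orient $\partial W$ clockwise, so that it comes in along $\psi_-$ and goes out along $\psi_+$.

**Lemma 1.** *Let $H$ be meromorphic on $W$, with simple poles that avoid $\partial W$ and lie on finitely many rays from the origin. Assume:*

1. *The absolute values of the residues with $|\sigma|\le R$ sum to $O(e^{CR})$. There are crosscuts of $W$ with $|\sigma|\asymp R\to\infty$ and length $O(R)$ on which $H=O(e^{CR})$.*
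2. *In each sector between pole rays, $H=\sum_EH_E\,e(-E\sigma)$ converges absolutely. On each ray inside such a sector only finitely many terms are unbounded. On the two edges of $W$ all terms are bounded.*
3. *No term has $\theta_E$ on a pole ray bounding its sector.*

*Then*

$$
\int_{\partial W}PH\,d\sigma=\lim_{\delta\to0^+}\Big(-2\pi i\sum_{\text{poles}}g(\delta t)\operatorname{Res}PH\Big)+i^{\lambda-1}{\sum_E}'H_E\,\mathcal I_\lambda(E). \tag{3.1}
$$

*The primed sum runs over the terms with $\theta_E$ inside their own sector, and it is finite.*

*Proof.* Choose directions $\psi_-<\theta_1<\dots<\theta_Q<\psi_+$ with all gaps smaller than $\pi/2$. Let the $\theta_l$ include every pole ray and otherwise avoid the countable set of directions $\theta_E$. Let $L_0$ and $L_Q$ be the edges of $W$. For $0<l<Q$, let $L_l$ be a radial half-line of $W$ strictly between $\theta_l$ and $\theta_{l+1}$. Orient all of these outward, and put

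$$
g_l(\sigma)=g\big(\delta c^2\sigma e^{-i\theta_l}/\sin\theta_l\big).
$$

By (2.6), $g_l=g(\delta t)$ on the ray $\theta_l$. In closed sectors inside $|\theta-\theta_l|<\pi/2$, the function $g_l$ is bounded uniformly in $\delta$. For fixed $\delta$ it decays there faster than any exponential.

By assumption 1, the regulated residue sum on the ray $\theta_l$ equals the integral of $g_lPH$ clockwise around the part of $W$ between $L_{l-1}$ and $L_l$. Add these integrals over $l$. On $\partial W$ the regulators can be removed by dominated convergence, since $H$ is bounded there and $P=O(R^{-2})$. The first term of (3.1) minus the regulated residue sum is therefore

$$
\sum_{l=1}^{Q-1}\int_{L_l}(g_{l+1}-g_l)PH\,d\sigma+o(1).
$$

Insert the expansion of $H$ on $L_l$. The bounded terms together contribute zero in the limit, again by dominated convergence. For each of the finitely many other terms, $\theta_E$ is within $\pi/2$ of $L_l$, and hence within $\pi$ of both $\theta_l$ and $\theta_{l+1}$. By assumption 3 and our choice of directions, it equals neither.

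Consider $\int_{L_l}g_lP\,e(-E\sigma)\,d\sigma$. If $\theta_l<\theta_E$, keep the endpoint fixed and rotate the contour clockwise to a direction slightly above $\theta_l-\pi/2$. The exponential decays there, so we may set $\delta=0$ and then rotate further to $\theta_E-\pi$. If $\theta_l>\theta_E$, the same steps taken counterclockwise end at $\theta_E+\pi$. The integral with $g_{l+1}$ is treated in the same way.

The two limits cancel unless $\theta_l<\theta_E<\theta_{l+1}$. In that case their difference is the loop (2.9).

Conversely, take a term with $\theta_E$ in its own sector. It is bounded on the edges if its sector touches them, so $\theta_E$ does not lie in the first or last gap. Hence $\theta_l<\theta_E<\theta_{l+1}$ for one $l$, the term is unbounded on $L_l$, and it has been counted once. ∎

## 4 Saddles contributing to the finite $N$ answer

### 4.1 The exact formula

A *label* consists of an integer $c\ge1$ and half-integers $r_j,s_j\in\mathbb Z+\frac12$ with $s_j>0$, for $j=1,\dots,J$. To a label we attach

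$$
\xi_j=cz_j+r_j,\qquad E=\chi_0+\tfrac12\sum_j(\xi_j^2-s_j^2),\qquad n_{rs}=-\chi_0+\tfrac12\sum_j(s_j^2-r_j^2).
$$

The label is *active* if

$$
\operatorname{Re}E>0\qquad\text{and}\qquad|\operatorname{Re}(\xi_j\bar E)|<s_j\operatorname{Re}E\quad\text{for all }j. \tag{4.1}
$$

It is *marginal* if $\operatorname{Re}E>0$ and the other inequalities hold weakly, with at least one equality. The fugacities with a marginal label form the new Stokes walls. They lie on countably many real cubic hypersurfaces in the $z_j$, so they have measure zero.

**Theorem 1.** *Let $N\in\mathbb Z$ and $\lambda=\chi/2+1-J$. If no label is marginal, then the limit (2.5) exists, only finitely many labels are active, and $Z_N=\mathcal O_N+\mathcal B_N$ with*

$$
\mathcal B_N=i^{\lambda-1}\kappa\sum_{\text{active labels}}(-1)^{\sum_j(s_j-r_j)}\,K(\nu,n_{rs};c)\,\mathcal I_\lambda(E). \tag{4.2}
$$

**Theorem 2.**

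(a) *If $\beta^2>2\chi_0$, the series (1.1) converges absolutely to $Z_N$.*

(b) *For positive fugacities no label is active or marginal. Hence $Z_N=\mathcal O_N$ for every $\beta>0$.*

(c) *For positive fugacities, as $k\to\infty$,*

$$
|\widehat Z_k^{(j)}|=\exp\big(\pi(2\chi_0-\beta^2)k/\beta_j+O(\log k)\big).
$$

*In particular, (1.1) diverges if $\beta^2<2\chi_0$.*

For K3, the threshold $\beta^2=2$ is the circle $\log^2|y|+\log^2|\bar y|=4\pi^2$.

### 4.2 Deriving the exact formula

Constants $C$ below may depend on $N$ and the fugacities.

*Bounds.* Let $t\ge2$, let $\gamma$ reduce $\tau$, and let $D_j$ be the distance from $z_j$ to $\mathbb Z+\tau\mathbb Z$. The quantity

$$
|A(\tau,z)|\,(\operatorname{Im}\tau)^{1/2}\,e^{\pi(\operatorname{Im}z)^2/\operatorname{Im}\tau}
$$

is invariant under modular transformations and lattice translations. Evaluate it at $\tau'$, with the image $z'$ of $z_j$ translated so that $|\operatorname{Im}z'|\le T/2$. There the product formula gives $|A|\le C/|\sin\pi z'|$. The distance from $z'$ to the lattice is $D_j/|c\tau+d|$, and $1/t\le|c\tau+d|\le1$. It follows that

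$$
|A(\tau,z_j)|\le Ce^{-\pi\beta_j^2t}\max(t,1/D_j).
$$

Together with $|\eta(\tau)|^{-\chi}\le Ce^{2\pi\chi_0T}$, this gives

$$
|f|\le Ce^{2\pi\chi_0T-\pi\beta^2t}\prod_j\max(t,1/D_j). \tag{4.3}
$$

At a pole of level $k$ in tower $j$, the residue of $A(\tau,z_j)$ has modulus $e^{-\pi\beta_j^2t}/2\pi k$. If $J=2$, condition (2.3) bounds the other distance below by a power of $1/k$. Hence

$$
|\operatorname{Res}f|\le Ct^Ce^{2\pi\chi_0T-\pi\beta^2t}. \tag{4.4}
$$

Since $T\le t$, the sum in (2.5) converges absolutely for each $\delta>0$.

Call a line $\operatorname{Im}\tau=1/t$ *good* if $\beta_jt$ is at distance at least $1/8$ from $\mathbb Z$ whenever $\beta_j>0$. Good lines exist for arbitrarily large $t$, and on them every $1/D_j$ is $O(t)$. If $\beta_j=0$, this uses that $z_j\notin\mathbb Z$.

*Expansion at a cusp.* By (2.7), $f\,d\tau=PH\,d\sigma$ with

$$
H=\kappa\,\epsilon_\gamma\,e(\nu d/c)\,\eta(\tau')^{-\chi}\prod_je(-\tfrac12c^2z_j^2\sigma)\,A(\tau',-cz_j\sigma).
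$$

The parameter $\alpha$ in (2.8) becomes

$$
\alpha_j(\theta)=-c\operatorname{Im}(z_je^{i\theta})/\sin\theta,
$$

which depends only on $\theta$. The poles of tower $j$ lie on the rays where $\alpha_j\in\mathbb Z$, and a closed wedge contains finitely many such rays. If $\beta_j=0$, then $\alpha_j=-cz_j$ is constant, and it is not an integer by (2.3).

Off the pole rays, insert (2.8) and $\eta(\tau')^{-\chi}=\sum_\ell d_\ell\,e(\ell\tau')$, where $\ell\in-\chi_0+\mathbb Z_{\ge0}$ and $d_{-\chi_0}=1$. Then $H$ is a sum of exponentials $e(-E\sigma)$ with

$$
E=-\ell+\tfrac12\sum_j(\xi_j^2-s_j^2).
$$

The term $(\ell,r,s)$ is present in the direction $\theta$ exactly when $|u_j|<s_j$ for all $j$, where

$$
u_j=r_j-\alpha_j=\operatorname{Im}(\xi_je^{i\theta})/\sin\theta .
$$

Expanding $\operatorname{Im}(\xi_j^2e^{i\theta})$ gives the growth rate of this term:

$$
\frac{\log|e(-E\sigma)|}{2\pi T}=-\ell-\frac12\sum_j(s_j^2-u_j^2)-\frac{c^2\beta^2}{2\sin^2\theta}. \tag{4.5}
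$$

So a term with all $|u_j|\le s_j$ can grow only if

$$
\ell=-\chi_0\qquad\text{and}\qquad\sum_j(s_j^2-u_j^2)+\frac{c^2\beta^2}{\sin^2\theta}<2\chi_0\le2. \tag{4.6}
$$

On a fixed ray that is not a pole ray, $s_j^2-u_j^2\ge s_j\operatorname{dist}(\alpha_j,\mathbb Z)$. Each $s_j$ allows $2s_j$ values of $r_j$. The expansion therefore converges absolutely, and only finitely many of its terms grow.

*Deforming the contour.* At each of the finitely many cusps with $c<2/\beta$, choose a wedge $W$ with

$$
\psi_-<\pi/2<\psi_+,\qquad \sin\psi_\pm<c\beta/2 .
$$

Take $R_0$ so large that $T>1$ on $W$, and let $\partial W$ avoid the poles and its edges avoid the pole rays. By (4.6), no term grows on the edges.

By (2.6), a point outside the wedges with large $t$ has $T\le\beta^2t/4$. There the exponential in (4.3) and (4.4) is at most $e^{-\pi\beta^2t/2}$. Now lower the contour for $Z_N$ through a sequence of good lines, leaving it caught on the wedges. We obtain

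$$
Z_N=-2\pi i\sum_{\text{poles outside the wedges}}\operatorname{Res}f+\sum_W\int_{\partial W}PH\,d\sigma. \tag{4.7}
$$

The first sum converges absolutely, so it equals the limit of its regulated version.

*Applying Lemma 1.* Assumption 1 follows from (4.3) and (4.4), with the good lines as crosscuts. Assumption 2 was checked above.

For assumption 3, note that $\theta_E\in(0,\pi)$ exactly when $\operatorname{Re}E>0$. At $\theta=\theta_E$ we have

$$
u_j=\operatorname{Re}(\xi_j\bar E)/\operatorname{Re}E. \tag{4.8}
$$

Suppose that a term has $\theta_E$ on a pole ray of tower $j$ and satisfies all the inequalities $|u_{j'}|\le s_{j'}$ there. The term grows along $\theta_E$, so (4.6) applies. Since $u_j$ is a half-integer on that ray, $|u_j|<s_j$ would give $s_j^2-u_j^2\ge2$, which is impossible. Hence $|u_j|=s_j$ and the label is marginal. This proves assumption 3. It also shows that an active label never has $\theta_E$ on a pole ray.

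By (4.6) and (4.8), the terms with $\theta_E$ in their own sector are exactly the active labels. Every active label has $c\beta<\sqrt2\sin\theta_E$, so it belongs to one of our wedges. Its coefficient is

$$
H_E=\kappa\,(-1)^{\sum_j(s_j-r_j)}\,\epsilon_\gamma\,e\big((\nu d+n_{rs}a)/c\big).
$$

Inserting (3.1) into (4.7) and summing over $d$ proves Theorem 1. ∎

### 4.3 Convergence and positive fugacities

*Proof of Theorem 2(a).* If $\beta^2>2\chi_0$, then (4.4) and $T\le t$ give absolute convergence. By (4.6), no label is active or marginal, so Theorem 1 gives the sum.

*Proof of Theorem 2(b).* Take $z_j=i\beta_j$. Every $\beta_j$ is positive, by (2.2) and (2.3). Then

$$
\operatorname{Im}E=c\sum_jr_j\beta_j,\qquad \operatorname{Re}E=\chi_0-\tfrac12\sum_j(s_j^2-r_j^2)-\tfrac12c^2\beta^2 .
$$

Suppose that a label is active or marginal. The imaginary part is nonzero, by (2.3) if $J=2$ and trivially if $J=1$. Replacing $r$ by $-r$ if necessary, we may take it to be positive.

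At $\theta=\theta_E$ we then have $u_j=r_j+\mu_j$, where $\mu_j=c\beta_j\cot\theta_E>0$. Condition (4.6) gives $\sum_j\mu_j^2<2$.

Some $r_j$ is positive, say $r_1$. Then $s_1\ge r_1+\mu_1$ forces $s_1\ge r_1+1$, so that

$$
\tfrac12(s_1^2-r_1^2)\ge r_1+\tfrac12\ge1 .
$$

Thus $\operatorname{Re}E>0$ requires $J=2$ and $s_2<|r_2|$. Since $|r_2+\mu_2|\le s_2$, it follows that $r_2<0$ and $\mu_2\ge|r_2|-s_2\ge1$.

Now $\mu_1^2+\mu_2^2<2$ gives $s_2=|r_2|-1$ and $\mu_1<1\le\mu_2$. Hence $\beta_1<\beta_2$, and $\operatorname{Im}E>0$ implies $r_1>|r_2|$. But then

$$
\operatorname{Re}E<1-(r_1+\tfrac12)+(|r_2|-\tfrac12)<0,
$$

which is a contradiction.

*Proof of Theorem 2(c).* At the pole $\tau=i/t$ with $t=k/\beta_j$, apply $\tau\to-1/\tau$. This gives $\eta(\tau)^{-\chi}\ge t^{-\chi/2}e^{2\pi\chi_0t}$. If there is a second factor $A(\tau,z_{j'})$, its transformed elliptic argument is real. So (2.7) bounds its modulus below by a constant times $e^{-\pi\beta_{j'}^2t}$. This residue therefore saturates (4.4) with $T=t$, up to a power of $t$.

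For the other $k-1$ poles of the same level, (2.6) gives

$$
T/t\le\max\Big(\frac14,\ \frac{\beta_j^2}{1+\beta_j^2}\Big)<1.
$$

By (4.4) they are exponentially smaller. ∎

### 4.4 Explicit checks

Take K3 with $y=\bar y$, and write $z=z_1$ and $\rho=|\operatorname{Re}\xi|$. Condition (4.1) becomes

$$
\rho<s,\qquad(s-\rho)(\rho^2+2-s^2)>(s+\rho)\,c^2\beta^2 .
$$

Let $y=ie^{-\pi\beta}$, so that $z=\frac12+i\beta$. For even $c$, $\rho$ is a half-integer and there is no solution. For odd $c$, the solutions are $(\rho,s)=(0,\frac12)$ with $c^2\beta^2<\frac74$, and $(\rho,s)=(1,\frac32)$ with $c^2\beta^2<\frac3{20}$.

In the range $\frac7{36}<\beta^2<\frac74$, the only active label is therefore $(c,r,s)=(1,-\frac12,\frac12)$, and no label is marginal. Since $\kappa=-2i\cosh\pi\beta$, Theorem 1 gives, for $N\geq1$,

$$
Z_N-\mathcal O_N=2\cosh(\pi\beta)\;\mathcal I_{12}\Big(\frac78-\frac{\beta^2}2\Big)>0. \tag{4.9}
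$$

Here the resummed orbifolds exist but do not reproduce $Z_N$.

For $N=1$ we can confirm (4.9) near $\beta^2=\frac74$ without Lemma 1. Direct evaluation of the residues gives

$$
\widehat Z_k=-\frac\kappa k\sum_{m\bmod k}(-1)^{k+m+km}\,e(kz/2)\,\eta\Big(\frac{z+m}k\Big)^{-24}.
$$

Near $z=\frac12(1+i\sqrt7)$, everything decays exponentially in $k$ except the leading Cardy terms of $m=0$ and $m=-1$. With $w=z+m$ and $E=1+\frac12z(z-1)$, each of these sums to

$$
-(-1)^m\kappa\,w^{12}\,\mathrm{Li}_{13}\big(e(E/w)\big).
$$

Mittag-Leffler summation selects the principal branch of the polylogarithm [14].

For $E<0$ the series converges, and its sum is $Z_1$ by Theorem 2(a) and analyticity. Continue to $E>0$ through $\operatorname{Im}E<0$. This path crosses only the cut of the $m=0$ term. Beyond that cut, the principal branch exceeds the continued one by $(2\pi i)^{13}(E/w)^{12}/12!$. Hence

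$$
Z_1-\mathcal O_1=2\cosh(\pi\beta)\,\frac{(2\pi)^{13}E^{12}}{12!},
$$

which is (4.9) at $\nu=0$.

## 5 The case of $\mathbb T^4$

### 5.1 General fugacities

Let $\varepsilon=1$ for the partition function and $\varepsilon=-1$ for the index. The fermions of $\mathbb T^4$ contribute the factor $\prod_{n,\pm}(1+\varepsilon p^ny^{\pm1})^2(1+\varepsilon p^n\bar y^{\pm1})^2$. Jacobi's triple product reads

$$
\prod_{n\ge1}(1-p^n)(1+xp^n)(1+x^{-1}p^n)=\phi(x;p):=\sum_{l\ge0}\frac{x^{l+1}+x^{-l}}{1+x}\,p^{l(l+1)/2}.
$$

Applying it four times gives

$$
\mathcal Z_{\mathbb T^4}=\mathcal Z^{(12)}(p)\sum_{h\ge0}\Theta_hp^h,\qquad\sum_h\Theta_hp^h=\phi(\varepsilon y;p)^2\,\phi(\varepsilon\bar y;p)^2 .
$$

The integer $h$ grades the fermion determinant. The series in $h$ is holomorphic for $|p|<1$. So each orbifold term splits into an absolutely convergent sum,

$$
\widehat Z^{\mathbb T^4}_k(N)=\sum_{h\ge0}\Theta_h\,\widehat Z_k^{(12)}(N-h).
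$$

Theorem 1 holds for all integers $N$, and $Z^{(12)}_N=0$ for $N<0$. This gives the following.

**Corollary.** *Assume the hypotheses of Theorem 1 for $\chi=12$. The grade $h$ part of the $\mathbb T^4$ orbifold series has Mittag-Leffler sum $\Theta_h\mathcal O^{(12)}_{N-h}$, and*

$$
Z_N^{\mathbb T^4}=\sum_{h\ge0}\Theta_h\big(\mathcal O^{(12)}_{N-h}+\mathcal B^{(12)}_{N-h}\big). \tag{5.1}
$$

*The bracket vanishes for $h>N$. The terms $\mathcal B^{(12)}$ vanish for positive fugacities. They also vanish for $\log^2|y|+\log^2|\bar y|>2\pi^2$, where the series at each grade converges.*

Summing over $k$ before $h$ replaces the formal expansion in $\varepsilon$ used in [1]. At $y=\bar y$ no such ordering is needed, as we now show.

### 5.2 Equal fugacities

Let $y=\bar y$ with $0<|y|<1$. Write $-\varepsilon y=e(x)$, $z=2x$ and $\beta=\operatorname{Im}z$. The integrand for $Z_N$ is now

$$
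f=\kappa'\,e(-N\tau)\,G(\tau,x),\qquad G(\tau,x)=\frac{A(\tau,2x)}{A(\tau,x)^4},\qquad\kappa'=\frac1{G(i\infty,x)}.
$$

The function $G$ is odd and elliptic in $x$, and (2.7) gives

$$
G(\tau,x)=(c\tau+d)^3\,G(\tau',x'),\qquad x'=-cx\sigma .
$$

In this subsection $\lambda=4$, $\nu=N$ and $\epsilon_\gamma=1$. For $c\geq1$ and odd $n$ we write $w=cz+n$.

**Theorem 3.** *Let $N\ge1$. The terms $\widehat Z_k$ are unbounded, so (1.1) diverges. Suppose that $|rw+\frac12|\ne\frac12$ for all $c\geq1$ and all odd $n,r$. Then $\mathcal O_N$ exists, and*

$$
Z_N=\mathcal O_N+i\kappa'\!\!\sum_{\substack{c\ge1,\ n,r\text{ odd}\\|rw+\frac12|<\frac12}}\!\!\operatorname{sgn}(r)\,K\Big(N,-\frac{1+rn}2;c\Big)\,\mathcal I_4\Big(\frac{1+rw}2\Big). \tag{5.2}
$$

*The sum is finite. If $y$ is real or $|y|<e^{-\pi/2}$, the hypothesis holds and the sum is empty.*

The new difficulty is that $G$ has no Gaussian decay, so it grows at every cusp. We subtract its growing part and control all cusps uniformly.

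*The growing part.* Put $\zeta=e(x')$, $q=e(\tau')$ and $\alpha=\operatorname{Im}x'/T$. For $T\ge\sqrt3/2$ and $0\le\alpha\le\frac12$, the product formula gives

$$
G(\tau',x')=\frac{1+O(|\zeta|)}{(1+\zeta)(\zeta-q/\zeta)}.
$$

The symmetry $\zeta\to q/\zeta$ and ellipticity extend this to all $\alpha$. In the sector $|\alpha-\frac n2|\le\frac12$, with $n$ odd, define

$$
M=\frac{e(-\tau'/2)}{X-X^{-1}},\qquad X=e\Big(-\frac{na}{2c}+\frac\omega2\Big),\qquad\omega=-w\sigma .
$$

For $n=1$ this is $1/(\zeta-q/\zeta)$. The factors $1+\zeta$ and $1-q/\zeta^2$ cannot both be small, so

$$
|G(\tau',x')-M|\le C\max\big(1,|c\tau+d|/D\big), \tag{5.3}
$$

where $D$ is the distance from $z$ to $\mathbb Z+\tau\mathbb Z$. When $T$ is bounded, $G(\tau',x')$ itself obeys this bound.

In terms of $\omega$, the sector is $|\operatorname{Im}\omega|\le T$. The poles of $M$ lie at $\omega=k/c$, with $k\equiv na\pmod c$.

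*Cells.* We cut a cell $W$ out of each sector. If $|w|\ge2$, the identity $T|w|^2=c\beta\operatorname{Re}\omega-\operatorname{Im}\omega\operatorname{Re}w$ gives

$$
\tfrac12T|w|^2\le c\beta\operatorname{Re}\omega\le\tfrac32T|w|^2,\qquad|\arg\omega|\le\tfrac\pi4 .
$$

Let $W$ be the part $\operatorname{Re}\omega\ge\omega_0$ of the sector. Here $\omega_0$ is midway between two poles, and $0\le\omega_0-2|w|^2/(c\beta)\le1$. Then $T>1$ on $W$, and $T\le5$ on the rest of the sector.

On $\partial W$ the function $M$ is uniformly bounded. Indeed, $|X|=e^{\pm\pi T}$ on the edges and $X^2<0$ on the base. Also $|\sigma|\ge2|w|/(c\beta)$ on $W$. Therefore

$$
\int_{\partial W}|PM|\,|d\sigma|\le\frac C{c\,|w|^4}. \tag{5.4}
$$

There are at most $c$ values of $d$, so the right side is summable over all cells.

Only finitely many sectors have $|w|<2$. In these, let $W$ be the part $R\ge R_0$, with $R_0$ large and no pole on the arc.

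*Deforming the contour.* Define $\tilde f$ by $\tilde f\,d\tau=\kappa'e(Nd/c)\,PM\,d\sigma$ on the cells, and $\tilde f=0$ elsewhere. By (5.3), with $\gamma$ reducing $\tau$,

$$
|f-\tilde f|\le C\big(|c\tau+d|^3+|c\tau+d|^4/D\big),\qquad |c\tau+d|^2\le C/t .
$$

Hence $f-\tilde f=O(1/t)$ on good lines. At each of the at most $k$ poles of level $k$, the residues of $f$ and $\tilde f$ differ by $O(k^{-3})$.

Apply Cauchy's theorem to $f$ above a good line, and to $\tilde f$ on the part of each cell above that line. Letting $t\to\infty$ gives

$$
Z_N=-2\pi i\sum_{\text{poles}}\big(\operatorname{Res}f-\operatorname{Res}\tilde f\big)+\sum_W\int_{\partial W}\tilde f\,d\tau, \tag{5.5}
$$

where both sums converge absolutely.

*Summing the cells.* For $|w|\ge2$, the regulated residue sum of $\tilde f$ in $W$ equals $\int_{\partial W}g(\delta c\omega/\beta)\,\tilde f\,d\tau$. The regulator is uniformly bounded for $|\arg\omega|\le\pi/4$. By (5.4) we may let $\delta\to0$ in the sum over all these cells at once. They produce no extra terms.

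For $|w|<2$ we use Lemma 1. Expanding $M$ on the two sides of its pole ray gives the terms

$$
-\operatorname{sgn}(r)\,e\Big(-\frac ac\cdot\frac{1+rn}2\Big)\,e(-E\sigma),\qquad E=\frac{1+rw}2,\qquad r\text{ odd}.
$$

Such a term is present where $r\operatorname{Im}\omega>0$. Its modulus is $e^{\pi(T-r\operatorname{Im}\omega)}$, so assumption 2 holds. Assumption 1 holds because the poles are equally spaced and $M$ is explicit.

In the direction $\theta_E$, the condition $r\operatorname{Im}\omega>0$ reads $\operatorname{Re}(rw)+|rw|^2<0$, that is, $|rw+\frac12|<\frac12$. When it holds, $|w|<1$, and growth along $\theta_E$ gives $|\operatorname{Im}\omega|<T$. So $\theta_E$ lies in the sector of one of these cells. A term can have $\theta_E$ on the pole ray only if $|rw+\frac12|=\frac12$, which gives assumption 3. Lemma 1 and (5.5) now yield (5.2).

For real $y$, the number $rw$ has integer real part and nonzero imaginary part. For $|y|<e^{-\pi/2}$, its imaginary part exceeds $\frac12$ in absolute value. In both cases $rw$ lies outside the closed disc $|rw+\frac12|\le\frac12$.

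*Divergence.* After summing over $d$, the poles of $\tilde f$ with given $(c,n)$ contribute

$$
\varphi_{c,n}(k)\,w^4k^{-5}\,e\Big(-\frac{Nw}{ck}\Big)\,e\Big(\frac k{2cw}\Big)
$$

to $\widehat Z_k$ for large $k$. The coefficient $\varphi_{c,n}$ is periodic in $k$, and it is nonzero for $c=1$. The last factor has modulus $e^{\pi\beta k/|w|^2}$.

Fix one value $w_1$ with $c=1$. The values of $|w|$ are discrete, so

$$
\widehat Z_k=k^{-5}\sum_lb_l(1/k)\,\Lambda_l^k+O(\Lambda^k).
$$

The sum is finite, the $\Lambda_l$ are distinct, and $|\Lambda_l|\ge e^{\pi\beta/|w_1|^2}>\Lambda>1$.

Each $b_l$ is a linear combination of the functions $e(-Nw/ck)$ over pairs $(c,n)$ with the same $|w|$. Such pairs have distinct $w/c$, so these functions are linearly independent. The pair giving $w_1$ therefore makes at least one $b_l$ nonzero.

Among the nonzero $b_l$, keep those with the largest $|\Lambda_l|$, and then the lowest order in $1/k$. What remains is a power of $k$, times $|\Lambda_l|^k$, times a trigonometric sum with distinct frequencies. That sum has positive mean square, so $\widehat Z_k$ is unbounded. ∎

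## 6 Discussion

We have turned the sum over orbifolds into an exact statement at finite fugacities. The orbifolds must in general be resummed, and they must be supplemented by finitely many terms from the wall of essential singularities. The Stokes sectors of [1] depend only on $|y|$ and $|\bar y|$. They are subdivided by the walls (4.1), which also depend on the phases.

Several questions remain open.

1. Can the terms of $\mathcal B_N$ be obtained from rotating small black hole saddles, with (4.1) as the criterion for a saddle to contribute?
2. Setting $\beta=0$ in (4.1) gives $E>0$ and $|\xi_j|<s_j$, which selects the polar terms of a Rademacher series. This suggests that (1.2) interpolates between the orbifold sum and a Farey tail. We have not controlled this limit.
3. For $\mathbb T^4$ with $y\ne\bar y$, we do not know whether the grading in (5.1) can be removed. We have also not treated fugacities that violate (2.3) or lie on a Stokes wall.
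4. Does an analogous completion of the sum in [2] reach the non-polar coefficients of the elliptic genus?
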